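# Slow Light at the Nyquist Limit and Multimode Storage Using Λ-Type Superconducting Artificial Atoms in an Open Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electromagnetically induced transparency has been used to slow and store microwave pulses with one Λ-type superconducting atom in an open transmission line. However, the delay was a fraction of the pulse length, and only 5% of one temporal mode was retrieved. Here, we determine theoretically what $N$ such atoms can achieve. Under continuous modulation, the product of the distortion-free delay $T$ and the half-bandwidth $W$ cannot grow faster than $N^{2/3}$ in any design. Under periodically switched modulation, the same atoms reach $WT=\pi N$, up to logarithmic corrections, at any fidelity below one. No control does better. For $N\ge3$, they also store and retrieve $N$ arbitrary temporal modes with efficiency approaching one. The constructions assume long-lived resonators and strong coupling to the line, and need no mirror, circulator, or chiral coupler.

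## I. Introduction

Quantum networks need devices that hold photons without changing their wave packets [1]. A memory does so on demand, while a delay line does so without knowing when the photons arrive. Electromagnetically induced transparency (EIT) provides both functions in atomic media [2].

In the microwave regime, efficient devices usually remove the second propagation direction. Tunable resonators [3], resonator combs [4–6], and a recently proposed qubit pair [7] work in reflection. Chiral devices require engineered couplers [8]. Combs can provide a delay–bandwidth product proportional to the number of resonators, and sharp matching limits are known for one-port devices [9].

The open line is simpler to build but harder to use. Chu *et al.* [10] coupled one parametrically modulated qubit–resonator atom to such a line. They delayed a 300 ns pulse by 95 ns, stored light with 5% efficiency, and suggested adding atoms to separate the slow pulse from its reference. For arrays, the best distortion-free scaling known to us is $WT\sim N^{2/3}$, estimated by Chang *et al.* [11] for a uniform chain with quarter-wave spacing. General slow-light bounds [12] constrain the length and permittivity of a medium, and do not decide whether a nonuniform array can improve this exponent. Time modulation is known to evade static limits, both by stopping a pulse of known arrival time [11,13] and in switched radio-frequency networks [14].

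In this work, we solve the delay problem for the open array. We first prove that no static design improves the exponent $2/3$, and find the optimal constant at high fidelity. We then raise the exponent to one by switching the modulation periodically, and prove that the resulting constant $\pi$ is optimal. Finally, the same switching operations give a forward-retrieving memory with one mode per atom. All results are analytical.

## II. Array of Artificial Λ-Type Atoms

Atom $j$ consists of a qubit, coupled to the line at one point with rate $\Gamma_j$, and a resonator. Parametric modulation couples the two with a complex Rabi frequency $\Omega_j(t)$. The atoms sit at propagation phases $0=\varphi_1\le\dots\le\varphi_N$. We define

$$v_j=e^{i\varphi_j},\qquad G_{jk}=e^{i|\varphi_j-\varphi_k|},\qquad R=\mathrm{diag}\sqrt{\Gamma_j/2}.$$

Let $e,s\in\mathbb C^N$ be the qubit and resonator amplitudes, and let $\xi(t)$ be the field incident from the left. Neglecting retardation, the standard equations [11,15] are

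$$\begin{aligned}
\dot e&=-(\gamma'+i\Delta+RGR)\,e-\tfrac i2\Omega s-Rv\,\xi,\\
\dot s&=-(\tfrac\kappa2+i\delta)\,s-\tfrac i2\Omega^*e,\\
\xi_{\rm out}&=\xi+v^\dagger Re,\qquad \xi_{\rm ref}=v^TRe .
\end{aligned}\tag{1}$$

Here $\Omega$ and the real detunings $\Delta,\delta$ are diagonal matrices. The rate $\gamma'>0$ is the nonradiative qubit decoherence, and $\kappa$ is the resonator loss. Equation (1) describes the coherent amplitude of a single photon or a weak probe. For $N=1$ it gives the EIT spectrum of Ref. [10].

Since $G+G^\dagger=vv^\dagger+\bar vv^T$, any control obeys

$$\frac{d}{dt}\left(\|e\|^2+\|s\|^2\right)=|\xi|^2-|\xi_{\rm out}|^2-|\xi_{\rm ref}|^2-2\gamma'\|e\|^2-\kappa\|s\|^2 .\tag{2}$$

The transmission map $S:\xi\mapsto\xi_{\rm out}$ is therefore a contraction on $L^2(\mathbb R)$.

Let $\mathcal B$ be the space of pulses with spectrum in $|\omega|\le W$, and let $(D_T\xi)(t)=\xi(t-T)$. We say that the array delays by $T$ with fidelity $F\in(0,1)$ if

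$$|\langle D_T\xi,S\xi\rangle|^2\ge F\qquad\text{for every normalized }\xi\in\mathcal B.\tag{3}$$

This condition counts loss, reflection, and distortion, for every pulse shape and arrival time. We write

$$a=\arccos\sqrt F,\qquad \ell=-\tfrac12\ln F .$$

At fixed $W$, $F$, and $\gamma'$, let $T_c(N)$ be the supremum of attainable delays over all positions and constant parameters. Let $T_m(N)$ be the supremum when $\Omega,\Delta,\delta$ may depend on time. Our upper bounds hold for all $\Gamma_j$ and $\kappa\ge0$. Our constructions take $\kappa=0$ and sufficiently large $\Gamma_j$.

## III. Slow Light under Continuous Modulation

One might hope to cancel the dispersion of a chain by varying the positions, detunings, and modulation strengths. The following result excludes this.

**Result 1.** *If a static array satisfies Eq. (3), then $\tau=WT/N\le\pi/2+a/N$ and*

$$\pi J_3(\tau)\le2\left[\frac aN+\cosh\frac\ell N-1\right]+\frac43\sinh\frac\ell N ,\tag{4}$$

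*where $J_3$ is a Bessel function. Moreover, for every $0<r<1$,*

$$24a\le\liminf_{N\to\infty}\frac{(WT_c)^3}{N^2}\le\limsup_{N\to\infty}\frac{(WT_c)^3}{N^2}\le\frac{96}{\pi r}\left[a\arctan r+\frac{2\ell}3\operatorname{artanh}r\right].\tag{5}$$

The proof is given in Appendix A. The transmission coefficient has no zeros in the upper half of the frequency plane, and its phase there spans at most $N\pi$. These two facts force a third-order dispersion of fixed sign.

For $r=1-a$, the right side of Eq. (5) is $24a[1+O(a\ln\frac1a)]$. The two bounds therefore meet as $F\to1$, giving

$$WT_c\simeq(24a)^{1/3}N^{2/3}.$$

The uniform quarter-wave chain attains the lower bound, so it is asymptotically optimal. At $F=0.99$, taking $r=0.95$ places $WT_c/N^{2/3}$ between 1.33 and 1.39 for large $N$.

The upper bound uses only the passivity of each scatterer. It is unchanged if any number of resonators is attached to each qubit.

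## IV. Slow Light under Periodic Modulation

We now take $N\ge3$ identical resonant atoms with $\varphi_j=(j-1)\pi/2$. The inverse of the waveguide coupling matrix is known to be tridiagonal [16]. For this spacing, direct multiplication gives

$$G^{-1}=\tfrac12(E-iA),\qquad E=u_1u_1^T+u_Nu_N^T,\tag{6}$$

where $u_j$ are the coordinate vectors and $A$ is the adjacency matrix of the chain.

We set $\Omega_j=\sqrt{2\Gamma}\,w_j(t)$. For large $\Gamma$, which is the EIT regime $|\Omega_j|\ll\Gamma$, Eq. (1) reduces to

$$\dot s=-\tfrac12w^*(E-iA)\,w\,s+iw_1^*u_1\xi,\qquad \xi_{\rm out}=-i\bar v_Nw_Ns_N,\tag{7}$$

with $w=\mathrm{diag}(w_j)$. Neighboring resonators now exchange excitations, and only the end atoms radiate. Physically, an unmodulated atom acts as a mirror [17], so the modulation can open and close the line internally.

Consider a time window of length $h'$. Let $q_{\rm in}$ and $q_{\rm out}$ be the input and output amplitudes of the normalized rectangular pulse on that window. Appendix B proves the reduction and constructs three operations, each to arbitrary accuracy.

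- **Catch.** For a rectangular input, $s_1\to s_1\cos\chi+e^{i\alpha}q_{\rm in}\sin\chi$.
- **Release.** A rectangular pulse with $q_{\rm out}=e^{i\alpha}s_N\sin\chi$ is emitted forward, and $s_N\to s_N\cos\chi$.
- **Mix.** In the absence of input, $s\to Us$ for any $U\in SU(N)$, in an arbitrarily short time.

The angle $\chi\in[0,\pi/2]$ and the phase $\alpha$ are free. Catch and release can run simultaneously.

In each period of the modulation, we catch one short time bin, mix it with the stored amplitudes, and release one bin. As in a collision model [18], each bin meets the stored modes in sequence. This reproduces a one-way cascade, whose response is an all-pass function

$$\sigma(\omega)=e^{i\alpha}\prod_{k=1}^n\frac{\omega-\nu_k}{\omega-\bar\nu_k},\qquad \operatorname{Im}\nu_k>0 .\tag{8}$$

**Result 2.** *For any $\sigma$ of the form (8) and any $\epsilon>0$, an array of $N=n+2$ atoms admits a finite $\Gamma$ and periodic controls such that $\|S\xi-\sigma\xi\|\le\epsilon\|\xi\|$ for all $\xi\in\mathcal B$.*

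The proof is given in Appendix C. The response within the band is thus time independent to accuracy $\epsilon$. It nevertheless imitates zeros in the upper half-plane, which no static array has. Choosing $\sigma$ to approximate $e^{i\omega T}$ gives our main result.

**Result 3.** *At fixed $W$, $F$, and $\gamma'$,*

$$\pi N-O(\ln N\,\ln\ln N)\le WT_m\le\pi N+O(\ln N).\tag{9}$$

*Explicitly, periodic controls achieve Eq. (3) if there are positive integers $m,M$ with*

$$N\ge\frac{WT}\pi+5+2mM,\qquad \frac{4M}{\pi\,9^{m}}+\frac{4WT}{\pi^22^M}<a .\tag{10}$$

*Conversely, every array satisfying Eq. (3) with $WT\ge3\pi$ obeys*

$$\frac{WT}\pi\le N+3+\frac2F\left[\frac2{\pi^2}\left(1+\ln\frac{WT}\pi\right)+\frac W{\pi\gamma'}\right].\tag{11}$$

The proof is given in Appendix D. The quantity $WT/\pi$ is the number of Nyquist samples in flight, so each atom holds one sample.

Equation (11) uses only linearity and Eq. (2). It therefore also bounds reflective and chiral devices with $N$ long-lived modes, provided their other modes decay at rate at least $\gamma'$. To leading order, the open array is as good as any such device can be.

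As an example, take $WT=200$ and $F=0.99$. Equation (10) with $m=3$ and $M=10$ shows that 129 periodically modulated atoms suffice. Result 1 shows that every static array needs more than 1500.

## V. Multimode Stored Light

One atom in an open line absorbs at most half of a one-sided pulse and sends half of its emission backward. Its forward memory efficiency is therefore at most 25%. Three atoms remove this limit.

**Result 4.** *Let $N\ge3$. Let $f_1,\dots,f_N$ be orthonormal pulses in a finite writing interval, and $g_1,\dots,g_N$ orthonormal pulses in a later finite reading interval. For any $\epsilon>0$, there are a finite $\Gamma$ and controls such that*

$$\Big\|S\sum_jc_jf_j-\sum_jc_jg_j\Big\|\le\epsilon\|c\|\qquad\text{for all }c\in\mathbb C^N .\tag{12}$$

*The controls vanish during storage, whose duration can be chosen after writing.*

*Proof.* Since $S$ is a contraction, we may approximate both families by orthonormal step functions. These are constant on finitely many windows and vanish in the short gaps used for mixing.

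For writing, suppose that $\|s\|$ equals the norm of the input received so far, for every $c$. As $c$ varies, the pair formed by $s$ and the next amplitude $q_{\rm in}$ fills a subspace of $\mathbb C^{N+1}$ of dimension at most $N$. Choose a unit vector $(y,\beta)$ orthogonal to this subspace, and mix so that $y$ becomes a multiple of $u_1$.

The catch preserves the norm of all vectors orthogonal to $(u_1\sin\chi,-e^{-i\alpha}\cos\chi)$. We choose $\chi$ and $\alpha$ to make this vector parallel to $(y,\beta)$. The catch is then lossless for every $c$, and induction gives $\|s\|=\|c\|$ after writing.

For reading, suppose that $\|s\|$ equals the norm of the target output not yet emitted. The next target amplitude is linear in $c$ and has modulus at most $\|s\|$. It therefore equals $y^\dagger s$ for a fixed vector with $\|y\|\le1$. We mix so that $y$ becomes a multiple of $u_N$, and release with $\sin\chi=\|y\|$ and the appropriate phase. This emits the target amplitude and preserves the hypothesis.

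Only finitely many operations are used, so their total error can be made smaller than $\epsilon$. During storage, $s$ is constant and the residual $e$ only decays. ∎

The capacity $N$ is optimal. Among $N+1$ input modes, some superposition leaves $s=0$ after writing. By Eq. (2), its efficiency after a storage time $T_s$ with the controls off is at most $e^{-2\gamma'T_s}$.

## VI. Conclusion

We have found the limits of slow and stored light for $N$ Λ-type atoms in an open line. Continuous modulation is restricted to $WT\propto N^{2/3}$. Periodic switching reaches the optimal value $WT\simeq\pi N$, and the same operations store exactly $N$ temporal modes with efficiency approaching one. A pulse can thus be separated from its reference by many pulse lengths, with a number of atoms proportional to the separation.

Two issues remain for experiments. First, the constructions are asymptotic in $\Gamma$, and we have not determined the smallest $\Gamma/W$ and $\Gamma/\gamma'$ that suffice at a given $N$ and $F$. Second, resonator loss must satisfy $\kappa T\ll1$. The chip of Ref. [10], with $\Gamma/\gamma'\approx40$ and $1/\kappa\approx200$ ns, is not in the required regime. In particular, its inverse Purcell loss would have to be suppressed. The upper bounds apply to that chip and its extensions without these conditions.

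## Appendix A: Derivation of the Static Limit

### 1. Range of the phase

For fields proportional to $e^{-i\omega t}$, define the diagonal matrix

$$Z_j(\omega)=\frac2{\Gamma_j}\left[\gamma'-i(\omega-\Delta_j)+\frac{|\Omega_j|^2/4}{\kappa/2-i(\omega-\delta_j)}\right].$$

Each entry has positive real part for $\operatorname{Im}\omega>0$. Equation (1) gives $(Z+G)Re=-v\xi$, so the transmission coefficient is

$$t_c=1-v^\dagger(Z+G)^{-1}v=\frac{\det(Z+G-vv^\dagger)}{\det(Z+G)}=\frac1{\det(1+Z^{-1}G)} .\tag{A1}$$

The last step holds because $G-vv^\dagger$ is strictly upper triangular.

The matrix $Z+G$ has positive definite Hermitian part in the upper half-plane. Thus $t_c$ has neither zeros nor poles there. It is rational, tends to one at infinity, and has modulus at most one on the real axis. Hence $\theta=-i\log t_c$ is analytic in the upper half-plane, with $\operatorname{Im}\theta\ge0$.

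If $G$ is invertible, then

$$1/t_c=\det G\,\det(G^{-1}+Z^{-1}).$$

The matrix $G^{-1}+Z^{-1}$ has positive definite Hermitian part, so its eigenvalues lie in the right half-plane. The trace of its principal logarithm is analytic, with imaginary part in $(-N\pi/2,N\pi/2)$. Consequently,

$$|\operatorname{Re}\theta(\omega)-\operatorname{Re}\theta(\omega')|\le N\pi\tag{A2}$$

throughout the upper half-plane. For singular $G$, replace $G$ by $G+\eta$ in the last expression of Eq. (A1) and let $\eta\downarrow0$.

### 2. Upper bound

The overlaps in Eq. (3) are averages of $t_ce^{-i\omega T}$ over the band. They form a convex set whose closure contains every value of this function and avoids the open disk of radius $\sqrt F$. Thus, for some phase $\alpha$,

$$\operatorname{Re}\left[t_ce^{-i(\omega T+\alpha)}\right]\ge\sqrt F\qquad(|\omega|\le W).$$

By continuity, $\theta=\alpha+\omega T+p(\omega)$ on the band, with $|\operatorname{Re}p|\le a$ and $0\le\operatorname{Im}p\le\ell$.

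We symmetrize the phase and define

$$\Theta(x)=\frac{\theta(Wx)-\overline{\theta(-W\bar x)}}{2N},\qquad H(x)=\sin\Theta(x).$$

By Eq. (A2), $|\operatorname{Re}\Theta|\le\pi/2$, and also $\operatorname{Im}\Theta\ge0$. Hence $\operatorname{Im}H\ge0$ in the upper half-plane, so $H$ is a Herglotz function, as used in sum rules for passive systems [19].

On $[-1,1]$ we have $\Theta=\tau x+\tilde p/N$, where $\tilde p$ obeys the same bounds as $p$. Setting $x=1$ gives $\tau\le\pi/2+a/N$. On the same interval,

$$|\operatorname{Re}H-\sin\tau x|\le\frac aN+\cosh\frac\ell N-1,\qquad 0\le\operatorname{Im}H\le\sinh\frac\ell N .\tag{A3}$$

For $0\le r<1$, let $K(\zeta)=\zeta^3/(1-r^2\zeta^6)$. The map $x=(\zeta+1/\zeta)/2$ sends the lower half of the unit disk to the upper half-plane. We apply Cauchy's theorem to $K(\zeta)H(x+i\eta)/\zeta$ on this half-disk, where the shifted function $H$ is bounded for $\eta>0$.

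On the diameter, both $K(\zeta)/\zeta$ and $\operatorname{Im}H$ are nonnegative. Taking imaginary parts and letting $\eta\downarrow0$ gives

$$\operatorname{Re}\int_0^\pi K(e^{-i\vartheta})H(\cos\vartheta)\,d\vartheta\ge0 .\tag{A4}$$

On the arc,

$$K=\sum_{k\ge0}r^{2k}e^{-i(6k+3)\vartheta}=\frac1{(1-r^2)\cos3\vartheta+i(1+r^2)\sin3\vartheta}.$$

Thus $\operatorname{Re}K$ has the sign of $\cos3\vartheta$, and $-\operatorname{Im}K$ has the sign of $\sin3\vartheta$. Termwise integration gives

$$\int_0^\pi|\operatorname{Re}K|\,d\vartheta=\frac{2\arctan r}r,\qquad \int_0^\pi(-\operatorname{Im}K)_+\,d\vartheta=\frac{4\operatorname{artanh}r}{3r}.$$

We also have $\int_0^\pi\cos[(6k+3)\vartheta]\sin(\tau\cos\vartheta)\,d\vartheta=-\pi(-1)^kJ_{6k+3}(\tau)$. Inserting Eq. (A3) into Eq. (A4) therefore yields

$$\pi\sum_{k\ge0}(-r^2)^kJ_{6k+3}(\tau)\le\frac{2\arctan r}r\left[\frac aN+\cosh\frac\ell N-1\right]+\frac{4\operatorname{artanh}r}{3r}\sinh\frac\ell N .\tag{A5}$$

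At $r=0$ this is Eq. (4). Since $\tau\le\pi$ and $J_3>0$ on $(0,\pi]$, it forces $\tau\to0$ as $N\to\infty$. The left side of Eq. (A5) is then $(\pi\tau^3/48)[1+O(\tau^2)]$, which proves the upper bound in Eq. (5).

### 3. Lower bound

Take the resonant quarter-wave chain with a common constant $w$. As $\Gamma\to\infty$, $Z_j^{-1}\to-iy$ uniformly on the band, where $y=\omega/w^2$.

Put $y=\cos\beta$. The determinant of $A+2y$ for a chain of $n$ sites is $\sin[(n+1)\beta]/\sin\beta$. Using Eq. (6) and $\det G=2^{N-1}$, we obtain

$$\frac1{t_c}\to\frac{(-i)^N}2\det(A+2y+iE)=(-i)^N\left[\cos N\beta+i\,\frac{\sin N\beta}{\sin\beta}\right]=e^{-iN\arcsin y}+O(y^2),$$

where the error is uniform in $N$.

Let $\lambda=W/w^2$ and $x=\omega/W$, and choose $WT=N(\lambda+\lambda^3/8)$. The phase error is

$$N\arcsin(\lambda x)-WTx=\frac{N\lambda^3}{24}(4x^3-3x)+O(N\lambda^5).$$

Fix $N\lambda^3=24a'$ with $a'<a$. Since $|4x^3-3x|\le1$, the fidelity exceeds $F$ for large $N$ and sufficiently large $\Gamma$. Moreover, $WT\ge(24a')^{1/3}N^{2/3}$. Letting $a'\uparrow a$ completes the proof of Result 1.

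## Appendix B: Derivation of the Elementary Operations

### 1. Elimination of the qubits

Let $w$ and $\xi$ be piecewise continuously differentiable on a closed finite interval, and let $e=0$ initially. Let $s_0$ solve Eq. (7) with the same initial value as $s$, and define

$$e_0=-\sqrt{2/\Gamma}\left(iG^{-1}ws_0+u_1\xi\right).$$

We have $Gu_1=v$ and $v^\dagger G^{-1}=\bar v_Nu_N^T$. Substitution shows that $(e_0,s_0)$ satisfies the resonator equation in Eq. (1) and produces the output in Eq. (7). It satisfies the qubit equation up to the source $\dot e_0+\gamma'e_0$.

The integrated norm of this source, including the initial mismatch and all jumps, is $O(\Gamma^{-1/2})$. The difference $(e-e_0,s-s_0)$ solves Eq. (1) with no input and with the opposite source. By Eq. (2), an impulse produces a state and an output whose norms are at most the size of the impulse. Superposition shows that $e$, $s-s_0$, and the $L^2$ error of $\xi_{\rm out}$ are all $O(\Gamma^{-1/2})$.

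We will also need to erase an initial qubit amplitude. An eigenvector of $G^{-1}$ with purely imaginary eigenvalue must vanish at site 1, by Eq. (6). The tridiagonal recursion then makes it vanish everywhere. Thus all eigenvalues of $G$ have positive real part. During any fixed interval with $w=\xi=0$, $s$ is unchanged and the propagator of $e$ tends to zero as $\Gamma\to\infty$.

### 2. Catch and release

These operations use the mode-matching idea of Ref. [20]. On a window $0\le t\le h'$, all $w_j$ not specified below are zero.

For the catch, take $w_1=ie^{-i\alpha}/\sqrt{t+t_0}$ with $t_0>0$. Equation (7) gives

$$\frac d{dt}\left(\sqrt{t+t_0}\,s_1\right)=e^{i\alpha}\xi .$$

This is the stated map, with $\sin^2\chi=h'/(t_0+h')$.

For the release, take $w_N=iv_Ne^{i\alpha}/\sqrt{t_1-t}$ with $t_1>h'$. Then

$$s_N(t)=s_N(0)\sqrt{1-t/t_1},\qquad \xi_{\rm out}=e^{i\alpha}s_N(0)/\sqrt{t_1}.$$

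This is the stated map, with $\sin^2\chi=h'/t_1$.

The endpoint values of $\chi$ follow as limits. Atoms 1 and $N$ are not neighbors for $N\ge3$, so the two operations are independent.

### 3. Mixing

Switch on only $w_j$ and $w_{j+1}$, with constant values. Equation (7) couples the two resonators through

$$\frac i2\begin{pmatrix}0&w_j^*w_{j+1}\\ w_{j+1}^*w_j&0\end{pmatrix}.$$

This generates a rotation by any angle about any equatorial axis, in any prescribed time.

At most one of the two atoms is an end atom, which leaks at rate $|w_{\rm end}|^2$. Sending $w_{\rm end}\to0$ at fixed $w_j^*w_{j+1}$ removes the leakage. Equatorial rotations generate $SU(2)$, and every element of $SU(N)$ is a finite product of $SU(2)$ rotations of neighboring modes [21].

## Appendix C: Synthesis of an All-Pass Response

Choose a period $h<\pi/W$ and put $z=e^{i\omega h}$. The map $z\mapsto\frac2{ih}\frac{z-1}{z+1}$ sends the unit disk to the upper half-plane. Therefore

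$$\sigma_h(z):=\sigma\!\left(\tfrac2h\tan\tfrac{\omega h}2\right)=e^{i\alpha'}\prod_{k=1}^n\frac{z-z_k}{1-\bar z_kz},\qquad|z_k|<1 .$$

The $k$th factor is the transfer function of the unitary update

$$x_k'=\bar z_kx_k+\sqrt{1-|z_k|^2}\,q,\qquad q'=\sqrt{1-|z_k|^2}\,x_k-z_kq .$$

Passing $q$ through all $n$ updates, and including the phase $\alpha'$, gives one unitary map $(q,x)\mapsto(x',q')$. Its block from $x$ to $x'$ is triangular, with eigenvalues $\bar z_k$.

We store $x$ in resonators $2,\dots,N-1$. Each period has three stages:

1. An idle interval erases $e$.
2. During a window of length $h'$, a catch and a release run with $\chi=\pi/2$. They output the old $s_N$ and leave $s=(q_{\rm in},x,0)$.
3. A mix sends $(q_{\rm in},x,0)$ to $(0,x',q')$. We extend this map by sending $u_N$ to a multiple of $u_1$, with its phase chosen to give determinant one.

This ideal cycle has transfer function $z\sigma_h(z)$. Its state matrix has eigenvalues $\bar z_k$ and zero, so it is stable.

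Let $P$ project onto the rectangular pulses on all windows. For inputs in the range of $P$, the exact dynamics over one period defines a finite matrix

$$(e,s,q_{\rm in})\mapsto(e',s',q_{\rm out}).$$

By Appendix B, this matrix can be brought arbitrarily close to the ideal one. We first choose the parameters of the operations and then take $\Gamma$ large. The exact cycle is then stable, and its transfer function $\tilde\sigma(z)$ is uniformly close to $z\sigma_h(z)$ on $|z|=1$.

Since $Wh<\pi$, sampling causes no aliasing. For $\xi,\xi'\in\mathcal B$ with Fourier transforms $\hat\xi,\hat\xi'$, Parseval's identity gives

$$\langle\xi',PSP\xi\rangle=\int\mu\,\tilde\sigma\,\overline{\hat\xi'}\,\hat\xi\,d\omega,\qquad \|(1-P)\xi\|^2=\int(1-\mu)|\hat\xi|^2d\omega,$$

where

$$\mu(\omega)=\frac{h'}h\left[\frac{\sin(\omega h'/2)}{\omega h'/2}\right]^2 .$$

Because $S$ is a contraction,

$$|\langle\xi',S\xi\rangle-\langle\xi',PSP\xi\rangle|\le\|(1-P)\xi\|+\|(1-P)\xi'\|$$

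for normalized $\xi,\xi'$.

As $h\to0$ and $h'/h\to1$, we have $\mu\to1$ and $z\sigma_h\to\sigma$ uniformly on the band. We fix such $h,h'$ first and choose the controls and $\Gamma$ afterward. Taking $\xi'=\sigma\xi$ then makes $\operatorname{Re}\langle\sigma\xi,S\xi\rangle$ uniformly close to one. Result 2 follows from

$$\|S\xi-\sigma\xi\|^2\le2-2\operatorname{Re}\langle\sigma\xi,S\xi\rangle .$$

## Appendix D: Derivation of the Optimal Delay

### 1. Construction

We start from the ideal frequency comb [6,22] and compress its out-of-band part by quadrature. With $x=\omega T/2$,

$$e^{i\omega T}=\frac{1+i\tan x}{1-i\tan x},\qquad \tan x=\sum_{k\ge1}\left[\frac1{x_k-x}+\frac1{-x_k-x}\right],\qquad x_k=\pi\left(k-\tfrac12\right).$$

The band is $|x|\le x_0=WT/2$. We keep all terms with $k\le k_0=\lceil x_0/\pi+\tfrac12\rceil$. They contain at most $WT/\pi+3$ poles, and $x_{k_0}\ge x_0$.

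For $j=0,\dots,M-1$, group the positive poles with $2^j\le k-k_0<2^{j+1}$. If a group has at most $m$ poles, we keep it. Otherwise, we replace its counting measure by the $m$-point Gauss rule. This rule has positive weights, has its nodes within the span of the group, and is exact for polynomials of degree below $2m$ [23].

The group lies in an interval with half-width $\pi2^{j-1}$ and center $c=x_{k_0}+3\pi2^{j-1}$. For $y$ in this interval and $x$ in the band, the Taylor remainder of $1/(y-x)$ about $y=c$, after degree $2m-1$, satisfies

$$0\le\left(\frac{y-c}{c-x}\right)^{2m}\frac1{y-x}\le\frac{9^{-m}}{\pi2^j}.$$

Both measures have mass $2^j$, so the replacement changes the sum by at most $9^{-m}/\pi$. We treat the negative poles symmetrically.

Finally, we discard all terms with $k-k_0\ge2^M$. Their sum has modulus at most

$$\sum_{l\ge2^M}\frac{2x_0}{\pi^2l^2}\le\frac{2WT}{\pi^22^M}.$$

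The resulting function $X(x)$ is a sum of $n\le WT/\pi+3+2mM$ terms $\lambda_k/(y_k-x)$, with $\lambda_k>0$ and $y_k$ real. Hence $\sigma=(1+iX)/(1-iX)$ has the form (8). On the band, its phase differs from $\omega T$, modulo $2\pi$, by at most

$$2|X-\tan x|\le\frac{4M}{\pi9^m}+\frac{4WT}{\pi^22^M}.$$

If this is smaller than $a$, Result 2 with small $\epsilon$ gives fidelity $F$. When $n<N-2$, we pad $\sigma$ with factors $(\Lambda+i\omega)/(\Lambda-i\omega)$ and take $\Lambda$ large. This proves the sufficiency of Eq. (10).

Choosing $M=\log_2(WT)+O(1)$ and $m=O(\ln M)$ gives the lower bound in Eq. (9).

### 2. Upper bound

We adapt the dimension count of Landau and Pollak [24]. Consider the orthonormal pulses

$$\xi_n(t)=\sqrt{\frac W\pi}\,\frac{\sin(Wt-n\pi)}{Wt-n\pi},\qquad n=1,\dots,L,$$

with $L\pi/W\ge2T$. Let $e^{(n)}(t)$ be the qubit amplitude produced by $\xi_n$.

Equation (2) gives $\int\|e^{(n)}\|^2dt\le1/(2\gamma')$. Averaging over $[T,L\pi/W]$ therefore yields a time $t_*$ in that interval with

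$$\sum_{n=1}^L\|e^{(n)}(t_*)\|^2\le\frac W{\pi\gamma'} .$$

Put $I=(t_*-T,t_*)$. Let $V$ be spanned by those $\xi_n$ whose centers lie in $I$, at least $\pi/W$ from both ends. Its dimension obeys $WT/\pi-3\le d\le WT/\pi$.

The energy of $\xi_n$ beyond a distance $j\pi/W$ on one side is at most $1/(\pi^2j)$. Hence the positive quadratic form

$$Q(\xi)=\int_{t\notin I}|\xi|^2dt+\|e(t_*)\|^2$$

satisfies

$$\operatorname{tr}_VQ\le\frac2{\pi^2}\left(1+\ln\frac{WT}\pi\right)+\frac W{\pi\gamma'} .\tag{D1}$$

The condition $s(t_*)=0$ defines a subspace of $V$ of dimension at least $d-N$. Take a normalized $\xi$ in this subspace, and split $\langle D_T\xi,S\xi\rangle$ at $t_*$.

- Before $t_*$, the energy of $D_T\xi$ is $\int_{t<t_*-T}|\xi|^2dt$.
- After $t_*$, the energy of $S\xi$ is at most $\|e(t_*)\|^2+\int_{t>t_*}|\xi|^2dt$, by Eq. (2).

The Cauchy–Schwarz inequality gives $F\le|\langle D_T\xi,S\xi\rangle|^2\le2Q(\xi)$. Summing over an orthonormal basis of the subspace gives

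$$F(d-N)\le2\operatorname{tr}_VQ .$$

Together with Eq. (D1), this proves Eq. (11) and the upper bound in Eq. (9).
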